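\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title{Lattice surfaces with prescribed Veech groups: a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stratum contains only finitely many unit-area translation surfaces with a given lattice Veech group. We give a short, elementary proof of this theorem of Smillie and Weiss. The saddle connections which are lowest in their $60^\circ$ sectors triangulate the surface, and the group determines their directions up to finitely many choices. The resulting bound depends only on the stratum and on the numbers of generators and cusps of the lattice.

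The argument also yields a halting version of Sanderson's algorithm for constructing these surfaces. We end with a short proof of his theorem on the modular group in minimal strata.
\end{abstract}

\maketitle

\section{Introduction}

The derivatives of the orientation-preserving affine automorphisms of a translation surface $(X,\omega)$ form its Veech group $\SL(X,\omega)$. Veech showed that this group is discrete and never cocompact, and that the straight-line flow is especially well behaved when the group is a lattice (\cite{Ve}). It is natural to ask how far the group determines the surface. Smillie and Weiss proved that, within a stratum, a lattice leaves only finitely many possibilities (Corollary 1.7 of \cite{SmW}; Theorem 1.2 of \cite{Sa}). We prove this in the following form, with marked points allowed.

\begin{thm}\label{finiteness}
Let $\Gamma\le\SL_2\R$ be a lattice. Only finitely many unit-area surfaces $(X,\omega)\in\cH_1(d_1,\dots,d_\kappa)$ satisfy $\Gamma\le\SL(X,\omega)$. If $\Gamma$ has $r$ generators and $c$ cusps, and $n=\sum_i(d_i+1)$, then their number is at most
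\[(n!)^r\,(2cn^2)^{3n}.\]
\end{thm}

Smillie and Weiss treat all non-elementary groups. They encode a surface by a Markov partition or by a pair of cylinder decompositions, apply Perron--Frobenius theory to the resulting integer matrices, and obtain bounds in terms of eigenvalues or cusp areas. For lattices, McMullen gave a finiteness argument based on the algebraic geometry of moduli space (\cite{Mc}). Sanderson gave a third proof (\cite{Sa}). He writes the set of saddle connections as a union of rescaled orbits taken from a finite list. Most of his work then goes into restricting the scale factors, by means of Voronoi cells and a limiting argument for `permissible triples.'

We start from the same orbits, but we never need their scale factors. Theorem \ref{finiteness} comes from three observations.
\begin{enumerate}
\item[(i)] Divide the angle at each singularity into $60^\circ$ sectors. In every second sector, take the saddle connection whose projection to the bisector is shortest. These saddle connections triangulate the surface.
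\item[(ii)] Each of them is also the minimizer within its own orbit, and the direction of this minimizer does not change when the orbit is rescaled.
\item[(iii)] A triangulated surface is determined, up to scale, by its gluing pattern and the directions of its edges.
\end{enumerate}
No cylinder decomposition, eigenvector or limiting argument is involved, and no lengths or intersection numbers have to be bounded.

The construction in (i) is borrowed from computational geometry. For points in the plane it is the half-theta-six graph, which Bonichon, Gavoille, Hanusse and Ilcinkas (\cite{BGHI}) identified with Chew's triangular-distance Delaunay graph (\cite{Ch}). The use of three linear orders to exclude crossings is familiar from Schnyder's work (\cite{Sch}; see \cite{GL} for the torus). Gu\'eritaud uses a related construction, with squares, on flat surfaces (\cite{Gu}). Our contribution is to carry (i) over to translation surfaces and combine it with (ii).

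The proof is constructive, and so it also gives the algorithm of \cite{Sa}.

\begin{alg}\label{algorithm}
Input: A stratum $\cH_1(d_1,\dots,d_\kappa)$ and generators $A_1,\dots,A_r$ of a lattice $\Gamma\le\SL_2\R$.

Output: The surfaces in this stratum whose Veech group equals $\Gamma$.
\end{alg}

The procedure in \cite{Sa} eventually finds each such surface but does not detect when its list is complete, and a halting criterion is asked for there. Ours halts whenever the generators have algebraic entries. Finally, we shorten the proof of Theorem 1.3 of \cite{Sa}.

\begin{thm}[Sanderson]\label{torus}
If $(X,\omega)\in\cH(2g-2)$ and $\SL_2\Z\le\SL(X,\omega)$, then $g=1$ and $(X,\omega)$ is a square torus.
\end{thm}

Section \ref{background} collects the classical facts we use. The triangulation is built in \S\ref{triangulation}, and Theorem \ref{finiteness} is proven in \S\ref{count}. Algorithm \ref{algorithm} and Theorem \ref{torus} occupy \S\ref{alg-section} and \S\ref{modular}, respectively.

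\section{Background}\label{background}

\subsection{Translation surfaces}

A surface $(X,\omega)\in\cH(d_1,\dots,d_\kappa)$ is closed and connected. It has a set $\Sigma$ of $\kappa\ge1$ singularities, with cone angles $2\pi(d_i+1)$, $d_i\ge0$. These angles add up to $2\pi n$, where $n=\sum_i(d_i+1)$. Affine automorphisms are required to preserve $\Sigma$, surfaces are counted up to translation equivalence, and the subscript in $\cH_1$ indicates unit area.

A \textit{saddle connection} $e$ is an oriented straight segment which meets $\Sigma$ exactly in its endpoints. We write $\bar e$ for its reverse and $\hol(e)\in\R^2$ for its holonomy vector. A surface has only finitely many saddle connections below any given length (see, say, \cite{Vor}).

\subsection{Lattices}\label{lattices}

Let $\Gamma\le\SL_2\R$ be a lattice, acting on the upper half-plane $\mathbb{H}$. We are free to conjugate $\Gamma$ by a matrix and apply that matrix to all surfaces, so we assume that no element of $\Gamma\setminus\{\pm\mathrm{Id}\}$ fixes $i$. We use the following textbook facts (Chapter 4 of \cite{Ka}). The group $\Gamma$ is finitely generated. Its Dirichlet polygon centered at $i$ has the form
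\[D=\{z\in\mathbb{H}\ |\ d(z,i)\le d(z,Ai)\ \text{for all}\ A\in F\}\]
for a finite set $F=F^{-1}\subset\Gamma$. The polygon has finitely many points at infinity. Each is fixed by a parabolic element of $\Gamma$, and they lie in $c$ orbits, where $c$ is the number of cusps.

Let $\Theta$ be the finite set of unit vectors $(x,y)$ for which $x/y$ is a point at infinity of $D$. The next lemma goes back to Veech (\cite{Ve}; compare \S4 of \cite{Sa}).

\begin{lem}\label{cusp}
Suppose $\Gamma\le\SL(X,\omega)$. Any holonomy vector can be carried to a positive multiple of an element of $\Theta$ by successively applying elements of $F$, each of which shortens it. In particular, it is an eigenvector of a parabolic element of $\Gamma$.
\end{lem}
\begin{proof}
The set of holonomy vectors is $\Gamma$-invariant and has finitely many points in any disk. Repeated shortening therefore stops at a vector $v$ with $|A^{-1}v|\ge|v|$ for all $A\in F$. Rotate coordinates so that $v$ is horizontal. Then $\operatorname{Im}(Ai)=|v|^2/|A^{-1}v|^2\le1$ for $A\in F$, so $d(iy,Ai)\ge\log y=d(iy,i)$ for $y\ge1$. Thus $D$ contains the ray from $i$ to $\infty$, which means that $v/|v|\in\Theta$.
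\end{proof}

\section{A triangulation for each surface}\label{triangulation}

\subsection{Canonical surface}\label{canonical}

Let $\cO$ be the space of pairs consisting of a germ of a ray leaving $\Sigma$ and a positive length. Sending a pair to the vector with that direction and length defines an $n$-sheeted covering
\[\hol:\cO\to\R^2\setminus\{0\},\]
whose components have degrees $d_1+1,\dots,d_\kappa+1$. Up to isomorphism this covering depends only on the stratum; it is the canonical surface of \cite{ESS} with its cone points removed. We fix one model of $\cO$ and choose, for each surface in the stratum, an identification with it.

A saddle connection is determined by its initial germ and its length, so we regard it as a point of $\cO$. For $p\in\cO$ and $t>0$, we write $|p|$ for the length of $p$, and $tp$ for the point with the same germ and length $t|p|$.

\subsection{Sectors and lowest saddle connections}

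Choose unit vectors $u_1,u_2,u_3$ with sum zero, and put
\[\ell_j(v)=\langle v,u_j\rangle,\qquad K_j=\{v\in\R^2\ |\ \ell_k(v)<0\ \text{for both}\ k\ne j\}.\]
Then $K_j$ is the open $60^\circ$ cone bisected by $u_j$, and the six cones $\pm K_j$ are disjoint. Call the $u_j$ \textit{generic} for $(X,\omega)$ if no saddle connection is perpendicular to any of them.

\begin{defn}
A \textit{sector} is one of the $3n$ components of $\hol^{-1}(K_1\cup K_2\cup K_3)$. The \textit{height} of a point $p$ lying over $K_j$ is $h(p)=\ell_j(\hol(p))$, and \textit{lowest} means of least height.
\end{defn}

Note that $h(p)\le|p|\le2h(p)$. For $a,b\in\R^2$, set
\[\triangle(a,b)=\{z\in\R^2\ |\ \ell_k(z)\le\max(\ell_k(a),\ell_k(b))\ \text{for}\ k=1,2,3\}.\]
If $b-a\in K_j$, this is the closed cone $a+\overline{K_j}$ cut off at the height of $b$; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
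\foreach \t/\j in {90/1,210/2,330/3}{
\fill[black!15] (0,0) -- (\t-30:1.5) arc (\t-30:\t+30:1.5) -- cycle;
\node at (\t:1) {$K_{\j}$};}
\foreach \t in {0,60,120}{\draw[dashed] (\t:1.5) -- (\t+180:1.5);}
\begin{scope}[shift={(5,-1)}]
\filldraw[fill=black!15] (0,0) -- (1.155,2) -- (-1.155,2) -- cycle;
\draw[thick] (0,0) -- (0.45,2);
\fill (0,0) circle (1.6pt) node[below] {$a$};
\fill (0.45,2) circle (1.6pt) node[above] {$b$};
\end{scope}
\end{tikzpicture}
\caption{The three cones, and the triangle $\triangle(a,b)$ for $b-a\in K_1$.}
\label{fig}
\end{figure}

\begin{prop}\label{tri}
If the $u_j$ are generic for $(X,\omega)$, then each sector contains a unique lowest saddle connection. These $3n$ saddle connections cut $X$ into $2n$ triangles.
\end{prop}
\begin{proof}
\textit{Existence and uniqueness.} If a sector contained no saddle connection, then following its rays would map it locally isometrically into $X\setminus\Sigma$. A sector contains arbitrarily large disks, so $X$ would have points arbitrarily far from $\Sigma$, contrary to compactness. Hence the sector contains a saddle connection, and therefore a lowest one, $e$.

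Draw $e$ as a segment $[a,b]$ in the plane. No ray of the closed sector returns to $\Sigma$ below height $h(e)$: this holds by minimality for interior rays and by genericity for the two bounding rays. Following the rays thus gives a map $\varphi:\triangle(a,b)\to X$, which is locally a translation away from $\varphi^{-1}(\Sigma)$. A second point of $\varphi^{-1}(\Sigma)$ on the side through $b$ would give a saddle connection parallel to that side, which genericity forbids. So
\[\varphi^{-1}(\Sigma)=\{a,b\},\]
and in particular $e$ is unique.

\textit{No crossings.} Let $e$ and $e'$ be the lowest saddle connections of two different sectors. Then $e'\ne e$, and $e'\ne\bar e$ because the cones $\pm K_j$ are disjoint. If they share an interior point, they therefore cross there transversally. Draw them as segments $[a,b]$ and $[a',b']$ with the crossing at the origin.

We claim that $a'\notin\triangle(a,b)$. Otherwise $[0,a']$ lies in $\triangle(a,b)\setminus\{a,b\}$, and $\varphi$ maps it along $e'$ to the initial point of $e'$. This contradicts $\varphi^{-1}(\Sigma)=\{a,b\}$. Consequently, for some $k$,
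\[\ell_k(a')>\max(\ell_k(a),\ell_k(b))\ge0>\ell_k(b'),\]
where the last two inequalities hold because $0$ is interior to both segments. So among the four points $a,b,a',b'$, the point $a'$ is the strict maximizer of one of $\ell_1,\ell_2,\ell_3$. The same reasoning applies to $b'$, $a$ and $b$. But three functions cannot have four strict maximizers.

\textit{All pieces are triangles.} Cut $X$ along the $3n$ saddle connections. Every singularity is an endpoint of one of them, so each piece $P$ is flat, with polygonal boundary and $k_P\ge1$ corners. By Gauss--Bonnet its angle sum is $(k_P-2\chi(P))\pi$. Altogether there are $6n$ corners, of total angle $2\pi n$, so
\[\sum_P\chi(P)=2n=\sum_P k_P/3.\]
A disk has $\chi(P)=1\le k_P/3$, since its angle sum is positive, while any other piece has $\chi(P)\le0<k_P/3$. Hence there are $2n$ pieces, each a disk with three corners, that is, a Euclidean triangle.
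\end{proof}

\section{Finiteness of lattice surfaces with given Veech groups}\label{count}

Fix generators $A_1,\dots,A_r$ of $\Gamma$. A \textit{lift} of a matrix $A$ is a homeomorphism $f$ of $\cO$ with $\hol\circ f=A\circ\hol$. By uniqueness of path lifting, a lift satisfies $f(tp)=tf(p)$ and is determined by its restriction to one fiber. So $A$ has at most $n!$ lifts.

Let $\mathcal{G}$ be the collection of groups $\langle f_1,\dots,f_r\rangle$ in which each $f_i$ is a lift of $A_i$; thus $|\mathcal{G}|\le(n!)^r$. An affine automorphism of a surface acts on $\cO$ by a lift of its derivative. Hence, if $\Gamma\le\SL(X,\omega)$, some $G\in\mathcal{G}$ preserves the set of saddle connections of $(X,\omega)$.

\begin{proof}[Proof of Theorem \ref{finiteness}]
Choose the $u_j$ so that none is perpendicular to a vector of the countable set $\Gamma\Theta$. By Lemma \ref{cusp}, they are generic for every surface with $\Gamma\le\SL(X,\omega)$. The rays through the vectors of $\Theta$ lie in at most $2c$ orbits under $\Gamma$; let $\Theta_0\subset\Theta$ contain one representative of each.

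Given such a surface, pick $G\in\mathcal{G}$ preserving its saddle connections. Let $e$ be the lowest saddle connection in a sector $I$. Every element of $\Gamma$ has a lift in $G$, so Lemma \ref{cusp} shows that $Ge$ contains a point $tp$ with $t>0$ and $p\in\hol^{-1}(\Theta_0)$. The orbit $Ge=t\,Gp$ consists of saddle connections, so $e$ is its unique lowest point in $I$. Dividing by $t$, we find that
\begin{equation}\label{key}
t^{-1}e\ \text{is the unique lowest point of}\ Gp\cap I.
\end{equation}
Thus $G$, $p$ and $I$ determine the initial germ of $e$. The initial germ of $\bar e$ is then one of the $n$ germs with the opposite direction.

Record the group $G$ and, for each of the $3n$ sectors, the point $p$ and the initial germ of $\bar e$. There are at most $(n!)^r(2cn\cdot n)^{3n}$ possible records. It remains to see that the record determines the surface.

The record gives the germs at both ends of every edge of the triangulation in Proposition \ref{tri}. It therefore gives the directions of the edges and their cyclic order at each vertex, and hence the gluing pattern of the triangles. If two surfaces have the same record, then corresponding triangles have sides in the same directions, so they differ by a positive scale factor. Triangles which share an edge have the same factor. By connectedness all the factors agree, and they equal $1$ because both surfaces have unit area. The two surfaces are therefore translation equivalent.
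\end{proof}

\section{The algorithm}\label{alg-section}

To carry out Algorithm \ref{algorithm}, we compute a finite set containing all the directions that arise from \eqref{key}. The following lemma tells us which of the sets $Gp\cap I$ are nonempty.

\begin{lem}\label{dense}
Let $G\in\mathcal{G}$ and $p\in\cO$. If $Gp$ meets a component of $\cO$, then it meets every sector of that component.
\end{lem}
\begin{proof}
The germs form a finite union of circles covering $\R\mathbb{P}^1$. Let $Z$ be the closure of the $G$-orbit of the germ of $p$. Its boundary is compact, nowhere dense and $G$-invariant, so it projects to a closed, nowhere dense, $\Gamma$-invariant subset of $\R\mathbb{P}^1$. Every orbit of a lattice on $\R\mathbb{P}^1$ is dense (\cite{Ka}), so this subset is empty. Hence $Z$ is a union of circles.
\end{proof}

Assume for now that the $A_i$ have algebraic entries. The steps are as follows, with justifications in italics.

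\begin{enumerate}
\item[(1)] Compute a Dirichlet polygon, conjugate its center to $i$, and read off $F$ and $\Theta$. If $\Theta$ is empty, stop with empty output.\\
(\textit{Voight's algorithm \cite{Voi} returns the polygon, its side pairings and a presentation. Any algebraic point of $\mathbb{H}$ of degree greater than two over the field of entries can serve as center.})

\item[(2)] Fix any $u_1,u_2,u_3$. For each $G\in\mathcal{G}$, each $p\in\hol^{-1}(\Theta)$ and each sector $I$ in a component met by $Gp$, apply words in the generators of $G$ to $p$ until a point $q\in Gp\cap I$ appears. Let $R$ be twice the largest of the lengths $|q|$.\\
(\textit{The components met by $Gp$ can be read off from the way the generators permute components. Each search ends by Lemma \ref{dense}.})

\item[(3)] Start with $V=\Theta$. Adjoin $Av$ to $V$ whenever $v\in V$, $A\in F$ and $|Av|\le R$, until nothing new appears.\\
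(\textit{For $v\in\Theta$, the group $\Gamma$ contains a shear $w\mapsto w+\beta\det(v,w)v$ with $\beta\ne0$. Its conjugate by $A\in\Gamma$ is $w\mapsto w+\beta\det(Av,w)Av$. Since $\Gamma$ is discrete, only finitely many of the vectors $Av$ have length at most $R$.})

\item[(4)] List the surfaces in the stratum which can be glued from $2n$ triangles with vertices in $\Sigma$ and sides parallel to vectors of $V$.\\
(\textit{There are finitely many choices of shapes and gluings. For each, matching the side lengths is a linear system in the scale factors, and at most one positive solution has unit area.})

\item[(5)] Keep those surfaces for which $\SL(X,\omega)=\Gamma$.\\
(\textit{As in \cite{Sa}, this step uses existing algorithms. First test whether each $A_i$ lies in $\SL(X,\omega)$ by Proposition 17 of \cite{ESS}. If so, the Veech group is a lattice, and the algorithm of \cite{ESS} computes generators for it. Test these for membership in $\Gamma$ by the reduction algorithm of \cite{Voi}. That algorithm works modulo $\pm\mathrm{Id}$; signs are settled by evaluating in $\SL_2\R$ the relators and the words expressing the $A_i$ in the side pairings.})
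\end{enumerate}

Every step terminates. To see that no surface is missed, suppose $\SL(X,\omega)=\Gamma$. Rotate the $u_j$ slightly, so that they become generic for $(X,\omega)$ while each of the finitely many points $q$ stays in its sector. Let $e\in I$ be an edge of the resulting triangulation, and let $G\in\mathcal{G}$ preserve the saddle connections. Lifting to $G$ the shortening sequence of Lemma \ref{cusp} carries $e$ to a point $tp$ with $p\in\hol^{-1}(\Theta)$. Then \eqref{key} holds as before, and so
\[|t^{-1}e|\le2h(t^{-1}e)\le2h(q)\le R.\]
Reading the shortening sequence backwards shows that $t^{-1}\hol(e)\in V$. Hence $(X,\omega)$ is listed in Step (4).

\begin{remark}
For arbitrary real entries, with exact arithmetic, one still obtains an enumeration in the sense of \cite{Sa}. Let $F_m$ be the set of words of length at most $m$ in the $A_i^{\pm1}$. Increase $m$ until the set $\Theta'$ of unit vectors shortened by no element of $F_m$ is finite. By the proof of Lemma \ref{cusp}, this happens once $F_m\supset F$, and every holonomy vector is parallel to a vector of $\Gamma\Theta'$. Run Step (4) with $V=F_k\Theta'$ for $k=1,2,\dots$. Output a surface once each $A_i$ is known to lie in its Veech group and the generators of that group have been found among the words in the $A_i^{\pm1}$. By Theorem \ref{finiteness}, all the surfaces sought appear in finite time.
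\end{remark}

\section{The modular group in minimal strata}\label{modular}

Let $(X,\omega)\in\cH(2g-2)$ with $\SL_2\Z\le\SL(X,\omega)$. Here $n=2g-1$, and the germs at the singularity form a single circle $\R/2\pi n\Z$, on which the horizontal germs are the multiples of $\pi$. Every orientation-preserving affine automorphism commutes with $\theta\mapsto\theta+\pi$ on this circle. As in \cite{Sa}, we use a word in which the ambiguities of the lifts cancel to show that the two ends of a saddle connection are antipodal. A single triangle then replaces the analysis of Voronoi cells given there.

\begin{lem}\label{antipodal}
For every saddle connection $e$, the initial germs of $e$ and $\bar e$ differ by $n\pi$.
\end{lem}
\begin{proof}
Let $f$ and $s$ be affine automorphisms with derivatives $(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$ and $(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})$. On germs, $f(\theta)=\tau(\theta)+\delta$, where $\delta\in2\pi\Z$ and $\tau$ is the lift of the shear which fixes the multiples of $\pi$. Since $s$ rotates germs by $\pi/2$ plus a multiple of $2\pi$, the map $f'=sfs^{-1}$ acts by $\lambda(\theta)+\delta$, where $\lambda(\theta)=\tau(\theta-\pi/2)+\pi/2$. The constants $\delta$ cancel in $w=f'f^2f'f^{-4}$, which therefore acts by $\lambda\tau^2\lambda\tau^{-4}$. We compute
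\[0\xrightarrow{\ \tau^{-4}\ }0\xrightarrow{\ \lambda\ }-\frac{\pi}{4}\xrightarrow{\ \tau\ }-\frac{\pi}{2}\xrightarrow{\ \tau\ }-\frac{3\pi}{4}\xrightarrow{\ \lambda\ }-\pi.\]
So $w$ rotates every horizontal germ by $-\pi$.

By Lemma \ref{cusp}, the direction of $e$ is rational. After applying an affine automorphism we may thus assume that $e$ is horizontal. Let $\theta$ and $\theta+k\pi$, with $k$ odd, be the initial germs of $e$ and $\bar e$. Then $w^{-k}$ sends $e$ to $\bar e$, and hence $\bar e$ to $e$. This gives $2k\pi\equiv0\pmod{2\pi n}$, so $k$ is an odd multiple of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Go counterclockwise around a triangle from Proposition \ref{tri}. By Lemma \ref{antipodal}, the initial germ of each side is obtained from that of the previous side by adding $n\pi$ and subtracting the interior angle between them. After three sides we are back at the first germ, so
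\[3n\pi-\pi\equiv0\pmod{2\pi n}.\]
Hence $n=1$, and $X=\R^2/\Lambda$ with one marked point, where $\Lambda$ is invariant under $\SL_2\Z$. For $(x,y)\in\Lambda$, the two matrices above show that $(y,0)$ and $(x,0)$ lie in $\Lambda$. If $(a,0)$ generates the horizontal vectors of $\Lambda$, it follows that $\Lambda\subset a\Z^2$. Since also $(0,a)\in\Lambda$, we conclude that $\Lambda=a\Z^2$.
\end{proof}

\end{document}
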